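\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{exe}[teo]{Example}
\newtheorem{defini}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Analytic flows of finite volume on Shimura varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}

In \cite{UY}, Ullmo and Yafaev considered the topological closure of the image, in a Shimura variety, of an algebraic subset of the uniformising domain, and they settled the case of totally geodesic subsets. Our aim is to replace total geodesy by a mere condition of size, the finiteness of the Euclidean volume. We determine exactly when this is possible, and we show that the condition cannot be weakened by any power of the distance to the boundary.

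Let $G$ be the adjoint group of a Shimura datum and $X$ a connected component of the associated domain. For an algebraic subgroup $H$ of $G$ we write $H^+=H(\RR)^+$. Let $\Gamma\subset G(\QQ)\cap G^+$ be a neat arithmetic subgroup, $S=\Gamma\backslash X$, and $\pi\colon X\to S$ the quotient map. We view $X$ as a bounded domain in a Hermitian vector space $V$, in the Harish-Chandra realisation. Unless otherwise stated, volume and area are Euclidean.

A \emph{real weakly special subvariety} of $S$ is a set $\pi(H^+x)$, where $x\in X$ and $H$ is a $\QQ$-subgroup whose radical is unipotent and whose semisimple quotient is non-trivial and has no $\QQ$-simple factor with compact real points. The main theorem of \cite{UY} reads as follows.

\begin{teo}[Ullmo--Yafaev]\label{UY}
If $\Theta\subset X$ is a complex totally geodesic subvariety, then $\ol{\pi(\Theta)}$ is real weakly special.
\end{teo}

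Labourie and Mozes \cite{LM} recently went beyond totally geodesic subsets for cocompact lattices, arithmetic or not, acting on the ball. They show that the closure is complex totally geodesic for complex subvarieties which continue analytically across the sphere. In higher rank, Chan and Mok \cite{CM} proved that a curve which continues across $\partial X$ is asymptotically totally geodesic at its general boundary point. The results on the Zariski closure, namely the hyperbolic Ax-Lindemann theorem \cite{KUY} and its analogues for entire curves \cite{UY2,Gi}, likewise concern sets which continue beyond $\partial X$.

We make no assumption of continuation or of regularity at the boundary. The closed analytic subsets of $X$ of finite volume include the algebraic ones, those definable in an o-minimal structure, and those of \cite{LM}. They may also have infinite topology and a nowhere smooth boundary.

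The statements require a definition (see Section 2 for details). A \emph{disc} is a complete totally geodesic complex curve in $X$. There are finitely many $G^+$-orbits of discs, which we call \emph{types}, and they correspond to the $G^+$-orbits in $\partial X$. Two discs are \emph{parallel} if they are fibres $D\times\{w\}$ and $D\times\{w'\}$ of a totally geodesic product $D\times X_0\subset X$.

\begin{defini}
A type is rigid for $S$ if any two parallel discs of this type have images with the same closure in $S$.
\end{defini}

Our main result is the following.

\begin{teo}\label{main}
Let $S$ be any Shimura variety.
\begin{enumerate}
\item Let $Y$ be an irreducible closed analytic subset of $X$ of finite volume. If all points of $\ol Y\cap\partial X$ are of rigid type, then $\ol{\pi(Y)}$ is a weakly special subvariety of $S$.
\item If a type is not rigid, there is an irreducible algebraic curve $Y\subset X$, with all its boundary points of this type, such that $\ol{\pi(Y)}$ is not a finite union of real weakly special subvarieties.
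\end{enumerate}
\end{teo}

In (1) the closure is weakly special in the usual sense, so it is also the Zariski closure. Whenever Theorem \ref{UY} extends to algebraic curves, it therefore extends much further.

\begin{cor}\label{equiv}
The following conditions on $S$ are equivalent.
\begin{enumerate}
\item Every type is rigid.
\item The set $\ol{\pi(Y)}$ is real weakly special for every irreducible algebraic curve $Y\subset X$.
\item The set $\ol{\pi(Y)}$ is weakly special for every irreducible closed analytic subset $Y\subset X$ of finite volume.
\end{enumerate}
\end{cor}

These conditions hold, for instance, for all Shimura varieties uniformised by a ball, compact or not, and for Hilbert modular varieties of prime dimension. The type of the Shilov boundary is rigid for \emph{every} Shimura variety, and for it a local hypothesis is enough.

\begin{teo}\label{local}
Let $S$ be any Shimura variety, $U\subset V$ an open set, and $Y$ an irreducible closed analytic subset of $U\cap X$ of finite volume. Suppose that $\ol Y\cap U\cap\partial X$ is non-empty and contained in the Shilov boundary. Then $\ol{\pi(Y)}$ is weakly special.
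\end{teo}

The volume condition is optimal in the following sense.

\begin{teo}\label{sharp}
Suppose that $X$ is the unit ball of dimension at least $2$, and let $s>0$. There is an irreducible closed analytic curve $Y\subset X$ with
$$\int_Y(1-|z|)^s\,d\mathrm{vol}<\infty$$
such that $\ol{\pi(Y)}$ is not a finite union of real weakly special subvarieties.
\end{teo}

We use Theorem \ref{UY} for discs, and through it Ratner's theorem \cite{Ra}. For non-rigid types we do not recover Theorem \ref{UY}, and we do not describe the closure of a general $Y$. We also do not treat non-arithmetic lattices.

The proof has two parts. In Section 3 we show by potential theory that a curve of finite area is asymptotic to discs along a set of Brownian paths of positive probability. In Section 5 we show that these paths are repelled by the weakly special subvarieties which do not contain the curve. The rescaling follows the spirit of \cite{CM}, and the reduction to curves is as in \cite{LM}. The use of functions with a drift goes back to Eskin and Margulis \cite{EM} and, for closed orbits, to Benoist and Quint \cite{BQ}.

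\section{Discs and weakly special subvarieties.}

\subsection{The Harish-Chandra realisation.}
We refer to \cite{Lo} for the facts recalled here. Let $r$ be the rank of $X$, let $K$ be the stabiliser of $0$ in $G^+$, and let $\Delta\subset\CC$ be the unit disc. Every $z\in V$ has a spectral decomposition
$$z=\lambda_1e_1+\dots+\lambda_re_r,\qquad \lambda_1\geq\dots\geq\lambda_r\geq0,$$
where the $e_j$ are orthogonal minimal tripotents. We normalise the Hermitian norm by $|e_j|=1$. The domain $X$ is the unit ball of the norm $\|z\|=\lambda_1$. We put $\delta_j=1-\lambda_j^2$ and $\delta_0=1$.

Let $p_z\in G^+$ be the transvection taking $0$ to $z$. Its inverse is $p_{-z}$. Its differential at $0$ multiplies the joint Peirce space $V_{ij}$ by $(\delta_i\delta_j)^{1/2}$, and $V_{jj}=\CC e_j$ for $j\geq1$. For a tangent vector $\dot z$ at $z$ put $v=dp_z^{-1}(\dot z)$. Then $|v|$ is an invariant metric, with distance $d$ and balls $B(z,L)$. With $\Psi=-\sum_j\log\delta_j$ we have
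\begin{equation}\label{metric}
\delta_1|v|\leq|\dot z|\leq|v|,\qquad \partial\Psi(\dot z)=\langle v,z\rangle,\qquad \partial\bar\partial\Psi(\dot z,\dot z)=|v|^2 .
\end{equation}
Each $\delta_j$ varies by a bounded factor on a ball of bounded radius.

By Kostant's convexity theorem \cite{Ko}, the orthogonal projection of $x\in V$ on $\sum\RR e_j$ lies in the convex hull of the signed permutations of $(\lambda_1(x),\dots,\lambda_r(x))$. Hence, for a tripotent $e$ of rank $k$,
\begin{equation}\label{kostant}
|\langle x,e\rangle|\leq\lambda_1(x)+\dots+\lambda_k(x).
\end{equation}
It also follows that $(\delta_1\cdots\delta_k)^{1/k}$ is concave on $X$. Indeed, its restriction to $\sum\RR e_j$ is the concave symmetric function $\min_{|I|=k}\prod_{j\in I}(1-x_j^2)^{1/k}$, and projecting on this subspace does not decrease it.

The discs are the sets $g(\Delta e)$, with $g\in G^+$ and $e\neq0$ a tripotent. The type is the $K$-orbit of $e$. Let $V=V_0\oplus V_1\oplus V_2$ be the Peirce decomposition for $e$, and $X_0=X\cap V_0$. Then $\Delta e+X_0$ is a totally geodesic product, and the discs parallel to $\Delta e$ are the $\Delta e+w$ with $w\in X_0$. The boundary points of type $e$ form the set $K(e+X_0)$. This set is stable under $G^+$, whose elements extend holomorphically to a neighbourhood of $\ol X$. The Shilov boundary consists of the tripotents of rank $r$. For these $V_0=0$, so their type is always rigid.

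\subsection{Rigid types.}
For a disc $D$, let $F_D$ be the group generated by the transvections along $D$. It is locally isomorphic to $\mathrm{SL}_2(\RR)$. If $D=\Delta e$, its rotation subgroup acts on $V_j$ with weight $j$. Let $H_D$ be the smallest $\QQ$-subgroup of $G$ containing $F_D$. The precise form of Theorem \ref{UY} for $D$ is that $\Gamma\cap H_D^+$ is a lattice in $H_D^+$ and
$$\ol{\pi(D)}=\pi(X_D),\qquad X_D=H_D^+x\quad(x\in D).$$

\begin{prop}\label{rigid}
Let $D$ be a disc of rigid type. Then $H_D$ is semisimple and lies in no proper parabolic subgroup of $G_\RR$. The set $X_D$ is the only totally geodesic orbit of $H_D^+$. It is complex and contains every disc parallel to $D$, and $\pi(X_D)$ is weakly special.
\end{prop}

\begin{proof}
Choose the origin so that $D=\Delta e$, and write $H=H_D$. Let $M$ be the semisimple group generated by the transvections along $D+X_0$. We first show that $M\subset H^+$.

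The group $H$ is connected and has no non-trivial character over $\QQ$. It is therefore the stabiliser of a vector $w$ in a rational representation of $G$. Equip this representation with Euclidean norms $\|\cdot\|_x$, equivariant in $x\in X$, for which the infinitesimal transvections at $x$ are symmetric. By rigidity, $D+X_0\subset\Gamma X_D$. By Baire's theorem and analytic continuation, $D+X_0\subset\gamma X_D$ for one $\gamma\in\Gamma$. Thus $\|\gamma w\|_x^2$ is constant on $D+X_0$. Its second derivative at $0$ along the geodesic generated by $\xi$ is $4\|\xi\gamma w\|_0^2$, so $M$ fixes $\gamma w$. Hence $M\subset\gamma H^+\gamma^{-1}$. The minimality of $H$ gives $H\subset\gamma H\gamma^{-1}$, and these two groups are equal by dimension.

The centraliser of $M$ is stable under the Cartan involution at $0$. An infinitesimal transvection $\xi\in V$ centralising $M$ is fixed by the rotations of $F_D$, so it lies in $V_0$. It then commutes with $i\xi$, so it is zero. The centraliser of $M$ is thus compact. Consequently $M$ lies in no Levi factor of a proper parabolic subgroup, and hence in no such parabolic subgroup. The same holds for $H$, which is therefore reductive, and semisimple by minimality.

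Two totally geodesic orbits of a semisimple group differ by a transvection commuting with the group. So each of $M$ and $H^+$ has only one. By Mostow's theorem \cite{Ms}, some Cartan involution of $G_\RR$ preserves both groups. Its fixed point lies on $M\cdot0\subset X_D$, so $X_D$ is totally geodesic. Its tangent space at $0$ contains $V_0$ and is stable under the rotations of $F_D$, so it is complex. Finally, the closed set $\pi(X_D)$ is algebraic by the theorems of Baily--Borel and Borel. Totally geodesic algebraic subvarieties are weakly special \cite{Mo}.
\end{proof}

We let $\cW$ be the family of all the $X_D$ with $D$ of rigid type. It is $\Gamma$-invariant and countable, since $X_D$ is determined by the $\QQ$-group $H_D$. If a disc $D$ of rigid type lies in $W=X_{D'}\in\cW$, then $F_D\subset H_{D'}^+$ and so $X_D\subset W$. Thus
\begin{equation}\label{parallel}
W\text{ contains every disc parallel to }D.
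\end{equation}

\section{Curves of finite area.}

The group $\Gamma$ plays no role in this section. Let $U\subset V$ be open and let $C$ be an irreducible closed analytic curve in $U\cap X$ of finite area. Let $\Sigma$ be its normalisation. We use the same letter for a point of $\Sigma$ and its image in $X$. Let $\alpha$ be the area measure on $\Sigma$, and let $\cG\nu$ denote the Green potential of a measure $\nu$ on $\Sigma$. We refer to \cite{Do} for potential theory.

Let $y_t$ be Brownian motion on $\Sigma$ for the Poincar\'e metric. It is transient, and its image in $V$ is a bounded martingale. It therefore converges almost surely to a point $y_\infty\in\partial(U\cap X)$. The null sets of the law of $y_\infty$ do not depend on the starting point. We assume that
\begin{equation}\label{exit}
\PP(y_\infty\in U)>0,
\end{equation}
which is automatic if $U=V$. Among the types $e$ such that, with positive probability, $y_\infty$ is a point of $U$ of type $e$, we choose one of smallest rank $k$. We call it an \emph{exit type} of $C$.

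Choose $b\in U$ of type $e$ in the support of the law of $y_\infty$. Choose small Euclidean balls $U_1\Subset U_2\Subset U_3\Subset U$ centred at $b$, and $0<c_0<1$, such that $\lambda_{k+1}<c_0<\lambda_k$ on $\ol{U_3}$ (with $\lambda_{r+1}=0$). Wherever $\lambda_k>\lambda_{k+1}$, the functions
$$e(z)=e_1+\dots+e_k,\qquad \rho=(\delta_1+\dots+\delta_k)/k,\qquad \delta_{k+1}\cdots\delta_r$$
are smooth, by the holomorphic functional calculus. For $y\in U_3\cap X$ choose $\kappa_y\in K$, continuously in $y$, with $\kappa_ye=e(y)$. Put
$$g_y=p_y\kappa_y,\qquad \zeta_y(z)=\langle g_y^{-1}z,e\rangle/k .$$

\begin{defini}
A point $y\in\Sigma\cap U_3$ is $\eta$-good of degree $m$ if the component of $\{z\in\Sigma:|\zeta_y(z)|<1-\eta\}$ containing $y$ is mapped by $\zeta_y$ properly, with degree $m$, onto $(1-\eta)\Delta$, and if $d\big(z,g_y(\zeta_y(z)e)\big)\leq\eta$ on this component.
\end{defini}

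\begin{teo}\label{asymptotic}
For almost every path with $y_\infty\in U_2$ there is an integer $m$ with the following property. For every $\eta\in(0,1)$ and all large $t$, the point $y_t$ is $\eta$-good of degree at most $m$.
\end{teo}

The starting point is the inequality
\begin{equation}\label{potential}
\rho\leq c_1\,\cG\alpha_3\quad\text{on }\Sigma\cap U_2,
\end{equation}
where $\alpha_3$ is the restriction of $\alpha$ to $U_3$. To see it, take $\theta\in C_c^\infty(U_3)$ equal to $1$ on $U_2$. By the minimality of $k$, the function $\theta\rho$ vanishes at $y_\infty$ almost surely. Its Laplacian on $\Sigma$ is bounded in absolute value by a multiple of $\alpha_3$. Dynkin's formula gives \eqref{potential}.

For a tangent vector at $z\in U_3\cap X$, let $v^\perp$ be the component of $v$ orthogonal to $e(z)$. We regard $|v|^2$ and $|v^\perp|^2$ as non-negative $(1,1)$-forms.

\begin{lem}\label{direction}
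Almost surely, if $y_\infty\in\partial X$ then for every $L$
$$\int_{\Sigma\cap U_2\cap B(y_t,L)}|v^\perp|^2\longrightarrow0 .$$
\end{lem}

\begin{proof}
The function $u=(\delta_1\cdots\delta_k)^{1/k}$ is concave, hence superharmonic on $\Sigma$, and $u\leq\rho$. By \eqref{potential}, the superharmonic function $\min(u,c_1\cG\alpha_3)$ equals $u$ on $\Sigma\cap U_2$. It is dominated by the potential of a finite measure, so its own Riesz measure is finite. Thus $-\partial\bar\partial u$ has finite mass on $\Sigma\cap U_2$.

On $U_3\cap X$, the functions $\phi=-\log u$ and $\Psi/k$ differ by a function which is smooth on $\ol{U_3}$. Since $\langle v,e_j\rangle=\langle\dot z,e_j\rangle/\delta_j$, we have $\langle v,z-e(z)\rangle=O(|\dot z|)$. So \eqref{metric} gives
$$-\frac{\partial\bar\partial u}{u}=\partial\bar\partial\phi-|\partial\phi|^2=\frac{|v^\perp|^2}{k}+O(|v||\dot z|).$$
As $\delta_1\leq u$ and $\delta_1|v|\leq|\dot z|$, we obtain $\delta_1|v^\perp|^2\leq-k\,\partial\bar\partial u+O(|\dot z|^2)$. Hence
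\begin{equation}\label{energy}
\int_{\Sigma\cap U_2}\delta_1|v^\perp|^2<\infty .
\end{equation}

For $x\in X$, the positive pluriharmonic function $\re\,(1-\langle z,e_1(x)\rangle)^{-1}$ is $\gg1/\delta_1(x)$ on $B(x,1)$, and it is bounded at $y_0$ independently of $x$. The path therefore meets $B(x,1)$ with probability $O(\delta_1(x))$. Let $x$ run over a maximal $1$-separated subset of $X$. By \eqref{energy}, the sum of $\int_{\Sigma\cap U_2\cap B(x,L+1)}|v^\perp|^2$ over those $x$ for which the path meets $B(x,1)$ has finite expectation. Almost surely its terms tend to zero.
\end{proof}

\begin{lem}\label{area}
There is a positive pluriharmonic function $M$ on $X$ such that, for $z\in U_3\cap X$,
$$\int_{\Sigma\cap U_2\cap B(z,L)}|v|^2\ll_LM(z).$$
\end{lem}

\begin{proof}
For $A$ large, the positive concave function
$$\chi(x)=\min\big(r-|x|^2,\;A(1-\|x\|)\big)$$
equals $r-|x|^2$ on $B(0,L)$. Let $\nu_z$ be the Riesz measure of $\chi_z=\chi\circ p_z^{-1}$ on $\Sigma$. Then $\nu_z\gg_L|v|^2$ on $B(z,L)$, and $\cG\nu_z\leq\chi_z$. By \eqref{potential} and the symmetry of the Green function,
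\begin{equation}\label{duality}
\rho(z)\int_{\Sigma\cap U_2\cap B(z,L)}|v|^2\ll_L\int\cG\alpha_3\,d\nu_z\leq\int\chi_z\,d\alpha_3 .
\end{equation}
The function $\ell_z(x)=1-\langle x,e(z)\rangle/k$ maps $X$ to the right half-plane, and $\ell_z(z)$ is real and $\asymp\rho(z)$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
\chi_z(y)\ll_L\frac{\ell_z(z)\re\ell_z(y)}{|\ell_z(y)+\ell_z(z)|^2}\ll\rho(z)\,\re\frac1{\ell_z(y)+\ell_z(z)} .
\end{equation}

We claim that for $y,z\in U_3\cap X$ the last factor is symmetric in $y$ and $z$, up to bounded factors. Put $a=1-\langle e(y),e(z)\rangle/k$ and $y^0=\sum_{j>k}\lambda_j(y)e_j(y)$. Applying \eqref{kostant} to the points $e(y)+\tau y^0/c_0$ of $\ol X$, with $|\tau|=1$, gives $|\langle y^0,e(z)\rangle|/k\leq c_0\re a$. Hence
$$|\ell_z(y)-a|\leq c_0\re a+O(\rho(y)).$$
Also $\re\ell_z(y)\geq\ell_y(y)\gg\rho(y)$ by \eqref{kostant}. It follows that $\ell_z(y)+\ell_z(z)$ has real part $\asymp\re a+\rho(y)+\rho(z)$ and modulus $\asymp|a|+\rho(y)+\rho(z)$. This proves the claim.

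By \eqref{duality} and \eqref{schwarz} we may take
$$M(z)=\int\re\frac1{\ell_y(z)+\ell_y(y)}\,d\alpha_3(y).$$
The integrand is positive and pluriharmonic in $z$, and $M(0)\leq\alpha(\Sigma)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
The positive supermartingale $M(y_t)$ is almost surely bounded. Fix a path with $y_\infty\in U_2$ along which it is bounded and Lemma \ref{direction} holds. Let $t_i\to\infty$, $z_i=y_{t_i}$ and $g_i=g_{z_i}$. It suffices to prove the assertion along a subsequence, with $m\ll\sup_tM(y_t)$.

We may assume that $g_i$ converges locally uniformly to a holomorphic map $g_\infty\colon X\to\ol X$. Computing in the polydisc of $z_i$, we see that $g_\infty$ is constant on $\Delta e$, with value $y_\infty$. So $O=g_\infty^{-1}(U_2)$ is a neighbourhood of $\Delta e$. By Lemma \ref{area}, the curves $g_i^{-1}C$ have bounded area on compact subsets of $O$. By Bishop's theorem \cite{Ch}, a subsequence converges, as currents and as sets, to an effective $1$-cycle $C_\infty$ in $O$ passing through $0$.

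For $\xi\in\ol X$, consider the field of complex lines
$$\cR_\xi(x)=dp_x\big(\CC\,e(p_x^{-1}\xi)\big),$$
defined where $p_x^{-1}\xi$ satisfies $\lambda_k>\lambda_{k+1}$. It is smooth and $G^+$-equivariant in $(x,\xi)$. Since $p_z^{-1}0=-z$, the form $|v^\perp|^2$ is the squared distance of a tangent vector to $\cR_0$. Along a subsequence, $g_i^{-1}0$ tends to a point $\xi=-(e+w)$ with $w\in X_0$. The field $\cR_\xi$ is defined on all of $X$, and $\Delta e$ is tangent to it.

By Lemma \ref{direction}, the squared distance to $\cR_\xi$ integrates to zero on $C_\infty$. So $C_\infty$ is tangent to $\cR_\xi$. By Gronwall's lemma, a smooth path tangent to $\cR_\xi$ which starts on $\Delta e$ stays on it. Therefore $C_\infty$ is the sum of $m'[\Delta e]$, with $m'\geq1$, and of a cycle disjoint from $\Delta e$. Lemma \ref{area} with $L=1$ gives $m'\ll\sup_tM(y_t)$.

Take a thin closed tube $\{\zeta e+x:|\zeta|\leq1-\eta,\ x\perp e,\ |x|\leq\eps\}$ in $O$ which meets no other component of $C_\infty$. For large $i$, the curve $g_i^{-1}C$ misses the part $|x|=\eps$ of this tube. Inside the tube it is thus a branched covering of degree $m'$ of the $\zeta$-disc. For $\eps$ small, this shows that $z_i$ is $\eta$-good of degree at most $m'$.
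\end{proof}

\section{Facts from ergodic theory: a height function.}

Fix a rigid type $e$ and put $F=F_{\Delta e}$. For a function $f$ on $X$ or on $S$, for $g\in G^+$ and $0<R<1$, let $A_Rf(g)$ be the mean of $f(g(\zeta e))$ over the circle $|\zeta|=R$.

\begin{lem}\label{height}
There are a proper function $h\colon S\to[2,\infty)$ with $\log h$ Lipschitz, a constant $b_0$, and $R<1$ with $\log(1-R^2)\leq-2$, such that
$$A_Rh(g)\leq\tfrac14h(g0)+b_0\qquad(g\in G^+).$$
\end{lem}

\begin{proof}
We use the following result of Eskin and Margulis \cite{EM}, applied to each isotropic $\QQ$-simple factor of $G$. Let $F$ be a semisimple subgroup without compact factors, no conjugate of which lies in a proper parabolic $\QQ$-subgroup. Let $A$ be the averaging operator of a compactly supported probability measure whose support generates a Zariski dense subgroup of $F$. Then there are a proper positive function $h$ on $\Gamma\backslash G^+$ and $c<1$ such that $A^nh\ll c^nh+1$ for all $n$. Their function is a finite positive combination of powers of functions $\max_\gamma\|g^{-1}\gamma w\|^{-1}$, for vectors $w$ in rational representations. So $\log h$ is Lipschitz, and with $K$-invariant norms $h$ descends to $S$. We may add a constant to $h$.

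The hypothesis holds by Proposition \ref{rigid}. Take the random walk on $\Delta e$ whose steps have length $1$ and uniformly distributed direction. After $n$ steps, the distance to the origin is at most $n$ and tends to infinity in probability. So it lies with probability $\gg1/n$ in some interval of length $1$, which we can take arbitrarily far out when $n$ is large. If $d(0,Re)$ lies in this interval, then $A_Rh\ll nA^nh\ll nc^nh+n$. It remains to take $n$ large.
\end{proof}

We also view $h$ as a function on $X$.

\begin{lem}\label{lifts}
Let $W\in\cW$. There are positive constants $a,c,m_0$ such that, for every $x\in X$, at most $m_0$ of the translates $\gamma W$, $\gamma\in\Gamma$, meet $B(x,c\,h(x)^{-a})$.
\end{lem}

\begin{proof}
Write $W=X_D$ and $H=H_D$. Let $E=\bigwedge^{\dim H}\mathrm{Lie}(G)$, with the symmetric form $q$ induced by minus the Killing form. The Cartan involution $\theta_x$ defines the norm $\|w\|_x^2=q(w,\theta_xw)$. If $w=w^++w^-$ is the decomposition under $\theta_x$, then $q(w,w)=\|w^+\|_x^2-\|w^-\|_x^2$. Choose a $\Gamma$-stable lattice in $E_\QQ$ on which $q$ is integral, and a lattice vector $w_0$ spanning $\bigwedge^{\dim H}\mathrm{Lie}(H)$.

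If $h(x)>4b_0$, Lemma \ref{height} provides a point at bounded distance from $x$ where $h$ is at most $h(x)/2$. So $\pi(x)$ is at distance $O(\log h(x))$ from a fixed compact set. For some $a$, all non-zero lattice vectors therefore satisfy $\|w\|_x\gg h(x)^{-a}$.

The vector $\gamma w_0$ determines $\gamma W$. It is fixed by $\theta_x$ for $x\in\gamma W$, because $W$ has even real dimension. Hence, if $d(x,\gamma W)\leq t\leq1$, then $\|\gamma w_0\|_x\ll1$ and $\|(\gamma w_0)^-\|_x\ll t$. Let $w$ be the difference of two distinct such vectors. If $\|w\|_x<1$, the integer $q(w,w)$ is zero, so $\|w\|_x=\sqrt2\,\|w^-\|_x\ll t$. This is impossible when $t=c\,h(x)^{-a}$ with $c$ small. The vectors in question thus form a $1$-separated subset of a ball of bounded radius.
\end{proof}

\section{Analytic flows on Shimura varieties.}

Theorems \ref{main}(1) and \ref{local} will follow from the case of curves.

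\begin{teo}\label{curves}
Let $C$ be a curve of finite area as in Section 3, satisfying \eqref{exit} and having a rigid exit type. Then $C\subset W$ and $\ol{\pi(C)}=\pi(W)$ for some $W\in\cW$.
\end{teo}

\subsection{A random walk on the curve.}
We keep the notation of Sections 3 and 4. Fix $\eta_0<(1-R)/2$ such that $h$ varies by a factor at most $2$ over a distance $\eta_0$. Let $\Sigma^*$ be the set of points of $\Sigma\cap U_1$ which are $\eta_0$-good of degree at most $m$. For $y\in\Sigma^*$, let $\Sigma_y$ be the corresponding component over $(1-\eta_0)\Delta$, and let $\eta(y)$ be the infimum of the $\eta$ for which $y$ is $\eta$-good.

By Theorem \ref{asymptotic} we can fix $m$ such that, with positive probability, $y_t\in\Sigma^*$ for all large $t$. By the Markov property, there are uncountably many starting points from which the path stays in $\Sigma^*$ for ever with positive probability. We choose one, $z_0$, lying in no member of $\cW$ which does not contain $C$.

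For $y\in\Sigma^*$, let $y'$ be the first point at which Brownian motion started at $y$ reaches $|\zeta_y|=R$. By conformal invariance, $\zeta_y(y')$ is uniformly distributed on the circle. Lemma \ref{height} gives
\begin{equation}\label{hdrift}
\EE\,h(y')\leq\tfrac12h(y)+2b_0 .
\end{equation}
Put $z_{n+1}=z_n'$, up to the first index $T$ with $z_T\notin\Sigma^*$. Then $\PP(T=\infty)>0$. On this event $y_\infty\in U_2$, so $\eta(z_n)\to0$ almost surely.

Let $\Omega=\Gamma\backslash G^+$, and consider the following measures on $\Omega\times[0,1]$:
$$\mu_N=\frac1N\sum_{n<N}\PP\big(n<T,\ (\Gamma g_{z_n},\eta(z_n))\in\cdot\,\big).$$
By \eqref{hdrift}, the integrals $\int h\,d\mu_N$ are bounded. A subsequence therefore converges, with no loss of mass, to a non-zero measure $\mu$ on $\Omega\times\{0\}=\Omega$, and $\int h\,d\mu<\infty$. The definition of good points shows that
\begin{equation}\label{support}
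\pi(g(\Delta e))\subset\ol{\pi(C)}\qquad\text{for }\Gamma g\in\operatorname{supp}\mu .
\end{equation}

\subsection{Repulsion from weakly special subvarieties.}

\begin{prop}\label{repulsion}
Let $W\in\cW$ and suppose that no translate $\gamma W$ contains $C$. Then the set of $\Gamma g$ such that $g(\Delta e)$ lies in some $\gamma W$ is $\mu$-null.
\end{prop}

We call the translates $W'=\gamma W$ \emph{lifts}. For $0<\eps<1$ put
$$\psi_{W'}(z)=\log^+\frac{\eps}{d(z,W')},$$
and let $\Phi(z)$ be the sum of the $m_0$ largest of these numbers, with $m_0$ as in Lemma \ref{lifts}. For $y\in\Sigma^*$ lying on no lift, define the drift
$$\vartheta_\eps(y)=\EE\,\Phi(y')-\Phi(y).$$
Implied constants below do not depend on $y$ or $\eps$. We need three remarks.

First, fix $L$ such that $\Sigma_y\subset B(y,L-2)$ for all $y\in\Sigma^*$. Only the set $\cL(y)$ of lifts meeting $B(y,L)$ matters for $\vartheta_\eps(y)$. Covering this ball by small balls and using Lemma \ref{lifts}, we get $\#\cL(y)\ll h(y)^{a'}$ for some $a'\geq1$. Fix $p>2a'$. If random variables $\xi_{W'}$, indexed by a subset of $\cL(y)$, have $L^p$ norms $O(\log h(y))$, then
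\begin{equation}\label{max}
\EE\max|\xi_{W'}|\ll h(y)^{a'/p}\log h(y)\ll h(y)^{1/2}.
\end{equation}

Secondly, let $g\in G^+$, $x=g0$ and $W'\in\cL(x)$. Let $g'$ be $g$ followed by the transvection taking $x$ to the nearest point of $W'$. Then $g'^{-1}W'=X\cap T'$ for a complex subspace $T'$ of $V$. Let $s$ be $g'^{-1}$ followed by the orthogonal projection on $T'^\perp$. This map is holomorphic and bounded by $\sqrt r$, and
\begin{equation}\label{equation}
|s(z)|\asymp d(z,W')\quad\text{on }B(x,L).
\end{equation}

Thirdly, let $f$ be holomorphic on $\Sigma_y$ with $|f|\leq1$. Its norm $Nf(\zeta)$, the product of its values on the fibre $\zeta_y^{-1}(\zeta)$ counted with multiplicities, is holomorphic on $(1-\eta_0)\Delta$. Moreover $|f(y')|\geq|Nf(\zeta_y(y'))|$. For any fixed $\zeta_0$ in this disc,
\begin{equation}\label{norm}
\big\|\log|f(y')|\big\|_{L^p}\ll_{\zeta_0}\log\frac1{|Nf(\zeta_0)|}.
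\end{equation}
Indeed, $-\log|Nf|$ is a positive superposition of Poisson kernels and Green functions of the disc. For each of these, the $L^p$ norm on $|\zeta|=R$ is at most a constant times the value at $\zeta_0$.

\begin{lem}\label{crude}
We have $\vartheta_\eps(y)\leq O\big(h(y)^{1/2}+\log(1/\eps)\big)$.
\end{lem}

\begin{proof}
Call a lift \emph{close} if it meets $B(z,c\,h(z)^{-a})$ for one of the at most $m$ points $z\in\Sigma_y$ with $\zeta_y(z)=0$. There are at most $mm_0$ close lifts. For each of them, \eqref{equation} and the subharmonicity of $\log|s|$ give
$$\EE\,\psi_{W'}(y')\leq\psi_{W'}(y)+\log(1/\eps)+O(1).$$
By Lemma \ref{lifts}, all but $m_0$ of the numbers $\psi_{W'}(y)$ are $O(\log h(y))$. So the close lifts contribute at most $\Phi(y)+O(\log(h(y)/\eps))$ to $\EE\,\Phi(y')$.

For any other lift in $\cL(y)$, choose a linear form $l$ of norm $r^{-1/2}$ with $|l\circ s|\gg|s|$ at the points above $\zeta=0$. This is possible as there are at most $m$ of them. Then $|N(l\circ s)(0)|\gg h(y)^{-am}$. By \eqref{norm}, the $L^p$ norm of $\psi_{W'}(y')$ is $O(\log h(y))$. By \eqref{max}, these lifts contribute $O(h(y)^{1/2})$.
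\end{proof}

Let $\ol\vartheta_\eps$ be the least upper semicontinuous function $\Omega\times[0,1]\to[-\infty,\infty)$ with $\ol\vartheta_\eps(\Gamma g_y,\eta(y))\geq\vartheta_\eps(y)$ for all $y$. Let $J(g)$ be the set of lifts containing $g(\Delta e)$. It has at most $m_0$ elements.

\begin{lem}\label{fine}
For all $g\in G^+$,
$$\ol\vartheta_\eps(\Gamma g,0)\leq O(h(g0)^{1/2})\quad\text{and}\quad\limsup_{\eps\to0}\ol\vartheta_\eps(\Gamma g,0)\leq-\#J(g).$$
\end{lem}

\begin{proof}
Let $y_i\in\Sigma^*$ be points lying on no lift, with $\eta(y_i)\to0$ and $\Gamma g_{y_i}\to\Gamma g$. Translating each $\Sigma_{y_i}$ by an element of $\Gamma$, we may assume that $g_{y_i}\to g$. Put $x=g0$ and $J=J(g)$.

Let $W'\in J$, and let $g_i'$, $T_i'$ and $s_i$ be attached to $g_{y_i}$ and $W'$ as above. Then $g_i'\to g$ and $|s_i(y_i)|=(1+o(1))\,d(y_i,W')$. By \eqref{parallel}, the limit of the $T_i'$ contains $V_0$. At a point $\zeta e$ with $|\zeta|=R$, the invariant metric is $\sum_j(1-R^2)^{-j}|\dot z_j|^2$, where $\dot z_j\in V_j$. It is thus at least $(1-R^2)^{-1}|\dot z_1+\dot z_2|^2$. Both $g_i'^{-1}y_i'$ and its nearest point on $X\cap T_i'$ approach the circle of such points. Consequently, uniformly in $y_i'$,
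$$|s_i(y_i')|\leq\big((1-R^2)^{1/2}+o(1)\big)\,d(y_i',W').$$
Since $\EE\log|s_i(y_i')|\geq\log|s_i(y_i)|$, the choice of $R$ gives
\begin{equation}\label{gain}
\limsup_i\big(\EE\,\psi_{W'}(y_i')-\psi_{W'}(y_i)\big)\leq-1 .
\end{equation}

Define $\Phi^*$ like $\Phi$, using only the lifts outside $J$. Finitely many of them are relevant. For each, take $s$ attached to $g$, and a linear form $l$ of norm $r^{-1/2}$ such that $l\circ s$ is non-zero at some point $g(\zeta_0e)$ with $|\zeta_0|<R$. The norms $N(l\circ s)(\zeta_0)$ for the coverings $\Sigma_{y_i}$ stay away from zero for large $i$. By \eqref{norm}, the variables $\Phi^*(y_i')$ are bounded in $L^p$. They converge in law to $\Phi^*(g(\zeta e))$, with $\zeta$ uniform on the circle. Hence $\EE\,\Phi^*(y_i')\to A_R\Phi^*(g)<\infty$.

We have $\sum_J\psi_{W'}\leq\Phi\leq\sum_J\psi_{W'}+\Phi^*$. Together with \eqref{gain}, this gives
$$\limsup_i\vartheta_\eps(y_i)\leq-\#J+A_R\Phi^*(g).$$
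The last term tends to $0$ with $\eps$ by dominated convergence. This proves the second assertion.

By Lemma \ref{lifts} we also have $\Phi\geq\sum_J\psi_{W'}+\Phi^*-O(\log h)$. So
$$\limsup_i\vartheta_\eps(y_i)\leq A_R\Phi^*(g)-\Phi^*(x)+O(\log h(x)).$$
We may assume that $\Phi^*(x)$ is finite. Then
$$\Phi^*(g(\zeta e))-\Phi^*(x)\leq m_0\max_{W'\in\cL(x)\setminus J}\log^+\frac{d(x,W')}{d(g(\zeta e),W')}.$$
For each $W'$ here, choose a unit linear form $l$ with $|l(s(x))|=|s(x)|$. The function $\zeta\mapsto l(s(g(\zeta e)))$ is rational of bounded degree and has no pole in $\Delta$. If $a_j$ are its zeros, the corresponding term on $|\zeta|=R$ is at most
$$O(1)+\sum_j\log^+|1-\zeta/a_j|^{-1}.$$
This has bounded $L^p$ norm, whatever the $a_j$ are. The first assertion follows from \eqref{max}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repulsion}]
The point $z_0$ lies on no lift, and almost surely no $z_n$ does. By Lemma \ref{crude}, the expectations $\EE\,\Phi(z_{\min(n,T)})$ are finite. As $\Phi\geq0$,
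$$N\int\ol\vartheta_\eps\,d\mu_N\geq\EE\,\Phi(z_{\min(N,T)})-\Phi(z_0)\geq-\Phi(z_0).$$
By Lemma \ref{crude} and the bound on $\int h\,d\mu_N$, the positive part of $\ol\vartheta_\eps$ is uniformly integrable for the $\mu_N$. Upper semicontinuity then gives $\int\ol\vartheta_\eps\,d\mu\geq0$. Let $\eps\to0$. Lemma \ref{fine} and Fatou's lemma give $\int\#J\,d\mu\leq0$.
\end{proof}

\subsection{The closure.}

\begin{proof}[Proof of Theorem \ref{curves}]
The family $\cW$ is countable. So there is $W\in\cW$ such that the set of $\Gamma g\in\operatorname{supp}\mu$ for which $X_{g(\Delta e)}$ is a translate of $W$ is not $\mu$-null. By \eqref{support}, $\pi(W)\subset\ol{\pi(C)}$. By Proposition \ref{repulsion}, a translate of $W$ contains $C$. Since $\pi(W)$ is closed, it equals $\ol{\pi(C)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{local}]
In the first case take $U=V$. We may assume that $n=\dim Y\geq1$. Choose a linear map $V\to\CC^{n-1}$ which is a submersion at some smooth point of $Y$. By the coarea inequality, almost all its fibres on $Y$ have finite $2$-dimensional measure. For almost every $y\in Y$, the component $C$ of the fibre through $y$ is thus a curve of finite area. We choose such a $y$ outside all the members of $\cW$ which do not contain $Y$.

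In the case of Theorem \ref{local}, we must also ensure \eqref{exit}. Let $b\in\ol Y\cap U\cap\partial X$. As $|x|^2\leq r=|b|^2$ on $\ol X$, the function $\re\langle x,b\rangle$ attains its maximum on $\ol X$ only at $b$. Take $y$ so close to $b$ that its value at $y$ exceeds its values on $\ol X\setminus U$. For Brownian motion on $C$ started at $y$ we have $\EE\,y_\infty=y$, and \eqref{exit} follows.

In both cases the exit type is rigid. Theorem \ref{curves} gives $W\in\cW$ with $C\subset W$ and $\ol{\pi(C)}=\pi(W)$. By the choice of $y$ we have $Y\subset W$. So $\ol{\pi(Y)}=\pi(W)$, which is weakly special by Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that no such curve exists for the type $e$. Let $D$ be a disc of this type, and choose the origin so that $D=\Delta e$. Fix a small $\eps>0$. For $w\in X_0$ with $|w|<\eps$, the curve $Y_w=\Delta(e+w)$ is algebraic, has boundary of type $e$, and lies within distance $O(\eps)$ of $D$.

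By our assumption, Baire's theorem and analytic continuation, there is a $\QQ$-subgroup $H_w$ with
$$Y_w\subset H_w^+\cdot0\quad\text{and}\quad\pi(H_w^+\cdot0)\subset\ol{\pi(Y_w)}.$$
By Baire's theorem again, one group $H$ occurs for a somewhere dense set of $w$. The closed real analytic submanifold $H^+\cdot0$ then contains an open subset of $D+X_0$, hence all of it. So $\pi(D+X_0)$ lies within $O(\eps)$ of $\pi(D)$. Letting $\eps\to0$, we see that every disc parallel to $D$ maps into $\ol{\pi(D)}$. As $D$ was arbitrary, the type is rigid.
\end{proof}

Corollary \ref{equiv} follows, since the sets $\pi(W)$ with $W\in\cW$, like all weakly special subvarieties of positive dimension, are real weakly special.

\section{Optimality and examples.}

\subsection{Curves of almost finite area.}
Let $\BB^2$ be the unit ball of $\CC^2$.

\begin{prop}\label{avoid}
Let $0<\beta<1$, and let $P\subset\BB^2$ have a bounded number of points in each ball $B(x,1)$. There is a proper holomorphic map $f\colon\Delta\to\BB^2$, H\"older of exponent $\beta/2$ on $\ol\Delta$, whose image lies in no line and which satisfies $\liminf_{|z|\to1}d(f(z),P)>0$.
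\end{prop}

We push towards the sphere in orthogonal directions, as L{\o}w \cite{Lw} and Forstneri\v c \cite{Fo} do, and avoid $P$ by a random perturbation at each step.

\begin{proof}
Implied constants depend only on $P$ and $\beta$. Take a large even integer $Q$, and then $n_0$ large in terms of $Q$. Put $N_n=Q^n$ and $\sigma_n=N_n^{-\beta}$. We construct polynomial maps $f_n$ of degree at most $N_n$, for $n\geq n_0$, starting with $f_{n_0}=(\frac12-\sigma_{n_0})^{1/2}(z,z^2)$. Writing $t=|z|^{N_n}$ and $\eta(z)=(t/Q)^{10}$, we require:
\begin{enumerate}
\item[(a)] $\sigma_n\leq1-|f_n|^2\leq3\sigma_n$ on $\partial\Delta$;
\item[(b)] $|f_{n+1}-f_n|\ll\sigma_n^{1/2}t$ on $\ol\Delta$, and $d(f_{n+1}(z),f_n(z))\ll t$ for $t\leq1/2$;
\item[(c)] $d(f_{n+1}(z),P)\geq\eta(z)$ on the annulus $Z_n=\{2^{-Q}\leq t\leq1/2\}$.
\end{enumerate}
By (b) and Bernstein's inequality, the $f_n$ have $\beta/2$-H\"older norm $O(Q^{\beta/2})$. Now $1-|f_n(z)|^2$ is the Poisson integral at $z$ of $1-|f_n|^2+|f_n-f_n(z)|^2$. Since $\beta<1$, this gives
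\begin{equation}\label{depth}
1-|f_n(z)|^2\ll\sigma_n+Q(1-|z|)^\beta .
\end{equation}

The limit $f$ is H\"older, has modulus $1$ on $\partial\Delta$, and has the same $2$-jet at $0$ as $f_{n_0}$. On $Z_n$ we have $d(f,f_{n+1})\ll t^Q$, so $d(f,f_{n+1})<\eta/2$. The annuli $Z_n$ are adjacent, and $\eta\geq(2^{-Q}/Q)^{10}$ on each of them. So $f$ is as required.

It remains to pass from $f_n$ to $f_{n+1}$. Write $N=N_n$, $\sigma=\sigma_n$ and $f_n=(a,b)$. Let $f_n^\perp$ be the polynomial map equal to $z^N(-\bar b,\bar a)$ on $\partial\Delta$. For $w\in\CC^2$ with $|w|\leq1/10$ put
$$\Lambda(z,w)=(1+\sigma w_1)f_n(z)+\sigma^{1/2}w_2f_n^\perp(z).$$
For $|z|=1$ we have $\sigma/2\leq1-|\Lambda|^2\leq4\sigma$, so $\Lambda$ takes its values in $\BB^2$. By the Schwarz lemma, $w\mapsto\Lambda(z,w)$ is $O(1)$-Lipschitz for $d$ on $|w|\leq1/20$. By the maximum principle, $|\det(f_n,f_n^\perp)-z^N|\leq3\sigma$ on $\ol\Delta$.

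Let $\omega_j$, for $j$ modulo $3N$, be the $3N$-th roots of unity in cyclic order, and put
$$\varpi_j(z)=\Big(\frac QN\sum_{0\leq l<N/Q}(\bar\omega_jz)^l\Big)^Q.$$
On $\ol\Delta$ we have $|\varpi_j(z)|\leq\min\big(1,2Q/(N|z-\omega_j|)\big)^Q$. If $\omega_j$ is the root nearest to $z$, then
$$\sum_i|\varpi_i(z)|\ll Q,\qquad\sum_{|i-j|>Q^2}|\varpi_i(z)|\leq Q^{-Q/2},\qquad|\varpi_j(z)|\geq t/2 .$$
The last inequality holds because $\varpi_j(z)$ is a convex combination of numbers of modulus at least $t$ and argument in $[-\pi/3,\pi/3]$.

Choose vectors $c_i\in\CC^2$ independently and uniformly in the ball of radius $Q^{-2}$, and put
$$F(z)=\Lambda\Big(z,z^N\sum_ic_i\varpi_i(z)\Big).$$
Define $F_j$ in the same way, keeping only the $i$ with $|i-j|\leq Q^2$. Let $Z_{n,j}$ be the part of $Z_n$ where the nearest root is $\omega_j$. Let $E_j$ be the event that $d(F_j(z),P)<3\eta(z)$ for some $z\in Z_{n,j}$. Let $Z'$ be the union of the hyperbolic discs of radius $\eta(z)$ about the points $z\in Z_{n,j}$. It has bounded hyperbolic area.

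Fix $z\in Z'$. The point $F_j(z)$ stays at bounded distance from $f_n(z)$, so it can come near only $O(1)$ points of $P$. By \eqref{depth}, the balls of radius $5\eta$ about these points have Euclidean volume $\ll\eta^4(Q^2\sigma)^3$. If $\omega_i$ is the root nearest to $z$, the affine map $c_i\mapsto F_j(z)$ has real Jacobian
$$\big|(z^N\varpi_i)^2\sigma^{3/2}\det(f_n,f_n^\perp)\big|^2\gg t^{10}\sigma^3.$$
Therefore
$$\PP\big(d(F_j(z),P)<5\eta(z)\big)\ll\eta^4Q^{14}t^{-10}\leq\eta^2Q^{-6}.$$
If $E_j$ occurs at $z$, the Schwarz lemma shows that $d(F_j,P)<5\eta$ on the whole disc of radius $\eta(z)$ about $z$, on which $\eta$ is almost constant. Integrating over $Z'$ against $\eta^{-2}$ times the hyperbolic area gives $\PP(E_j)\ll Q^{-6}$.

Each $E_j$ is independent of the family of the $E_i$ with $|i-j|>2Q^2$. The Lov\'asz local lemma \cite{AS} says that events of probability at most $p$, each independent of the family of all but $k$ of the others, can be avoided simultaneously if $3p(k+1)\leq1$. So we can choose the $c_i$ such that no $E_j$ occurs. As $d(F,F_j)\ll Q^{-Q/2}$ on $Z_{n,j}$, we then have $d(F,P)\geq2\eta$ on $Z_n$.

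The map $F$ has degree at most $3N$. Define $F^\perp$ as before, with $3N$ in place of $N$. By the Fej\'er--Riesz theorem there is a polynomial $q$ of degree at most $3N$ with $|q|^2=1-|F|^2-2\sigma_{n+1}$ on $\partial\Delta$. Put
$$f_{n+1}=F+z^{QN/2}qF^\perp .$$
Its degree is at most $QN$. On $\partial\Delta$ we have $1-|f_{n+1}|^2=2\sigma_{n+1}+|q|^2(1-|F|^2)$, and the last term is at most $16\sigma^2\leq\sigma_{n+1}$. This gives (a). The maps $F+\tau qF^\perp$ with $|\tau|\leq1$ take their values in $\BB^2$, so $d(f_{n+1},F)\ll t^{Q/2}$ for $t\leq1/2$. Conditions (b) and (c) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
A group $H$ defining a real weakly special subvariety has a non-compact semisimple subgroup. As $X$ has rank one, $H$ lies in no proper parabolic subgroup, so it is semisimple. It has a unique totally geodesic orbit $X_H$, which is a complex or a real ball. Choose a totally geodesic $\BB^2\subset X$ contained in none of the countably many $X_H\neq X$.

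Let $P$ be the set of nearest-point projections to $\BB^2$ of the points of $\Gamma\cdot0$ within distance $1$ of $\BB^2$. Apply Proposition \ref{avoid} with $\beta(1+s)>1$. The image $Y=f(\Delta)$ is an irreducible closed analytic curve. We have $|f'(z)|=O((1-|z|)^{\beta/2-1})$ by H\"older continuity, and $1-|f(z)|^2=O((1-|z|)^\beta)$ by \eqref{depth}. So the integral in the theorem converges. Outside a compact part of $Y$, whose image is nowhere dense, $\pi(Y)$ avoids a neighbourhood of $\pi(0)$. Thus $\ol{\pi(Y)}\neq S$.

Suppose that $\ol{\pi(Y)}$ is a finite union of real weakly special subvarieties. By Baire's theorem, $Y\subset H^+x$ for some $H$ as above with $\pi(H^+x)\neq S$. In particular $X_H\neq X$. The curve $Y$ is at bounded distance from $X_H$, so $f(\partial\Delta)\subset\partial X_H$. If $X_H$ is a real ball, then after an automorphism $f$ has real boundary values and is constant, which is absurd. If $X_H$ is complex, the maximum principle gives $Y\subset X_H$. As $Y$ lies in no line, $\BB^2\subset X_H$, contrary to our choice.
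\end{proof}

\subsection{Examples.}

\begin{exe}[Ball quotients]
If $X$ is a ball, the only type is that of the Shilov boundary, so Corollary \ref{equiv} applies. For instance, let $b(z)=\frac1{10}\sum_{n\geq1}n^{-1}2^{-n/2}z^{2^n}$, and let $a$ be the outer function with $|a|^2=1-|b|^2$ on $\partial\Delta$. Both have finite Dirichlet integral, and $b$ has the circle as natural boundary. The image of $(za,b)$ is a closed curve of finite area in $\BB^2$ which lies in no line. It has dense image in every arithmetic quotient of $\BB^2$.
\end{exe}

\begin{exe}[Hilbert modular varieties]
Let $G$ be the restriction of scalars of a form of $\mathrm{PGL}_2$ over a totally real field with no subfields other than $\QQ$ and itself. For a disc $D$, the perfect group $H_D$ surjects onto each simple factor of $G_\CC$. By Goursat's lemma it is a product of twisted diagonals, indexed by a Galois-invariant partition of the factors. This partition is trivial, so either $H_D=G$ or $D$ has maximal rank. Parallel discs have the same group $F_D$. Hence every type is rigid.
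\end{exe}

\begin{exe}[Products and Siegel modular varieties]
In a product of two modular curves, the parallel discs $\Delta\times\{w\}$ have closed images which vary with $w$. Their type is not rigid, in agreement with an example in \cite{LM}. The products of an elliptic curve with a fixed abelian variety show the same for $\mathcal A_g$, $g\geq2$. Theorem \ref{local} nevertheless applies to all these varieties.
\end{exe}

\end{document}
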